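# An area law for phase ordering on corrugated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a flat system a closed model A interface loses area at the constant rate $2\pi$. We derive the corresponding law for large convex domains on any smooth doubly periodic surface. The rate lies between two constants, $D_{\rm reg}$ and $D$, which are determined by the invariant tori of the geodesic flow. They coincide when the non-smooth tori have zero volume in phase space, and they are then given by an explicit formula. One analytic KAM torus is enough to preserve the $t^{1/2}$ law. The law fails when the tori have zero volume, and every non-flat surface has $D<2\pi$. When there are no tori, interfaces can move only a bounded distance. We prove that this happens on the sinusoid surface for all $A/\lambda\ge 1/2\pi\simeq0.159$, below the earlier trapping estimate of $0.24$.

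## 1. Introduction

Ordered domains often grow within a surface that is not flat, such as a rippled lipid bilayer or a magnetic film on a patterned substrate. If the order parameter is not conserved (model A), the late stages are governed by sharp interfaces whose velocity is proportional to their curvature. In a flat system, and in suitable units, every closed interface then loses area at the rate $2\pi$ [1]. A domain of size $R$ lives for a time proportional to $R^2$, which is the origin of the $t^{1/2}$ growth law. On a curved surface the rate is $2\pi$ minus the enclosed Gauss curvature. This correction depends on how the interface sits among the bumps, and it need not be small for a large domain.

Schoenborn and Desai [2] simulated the problem on the surface $z=A\sin(2\pi x/\lambda)\sin(2\pi y/\lambda)$. They observed growth slower than $t^{1/2}$, and found that interfaces can be trapped. A projection argument gave a trapping threshold $A/\lambda\simeq0.34$ for two bumps and $0.24$ for four, while their simulations gave $0.42$ and $0.27$. They expected larger groups of bumps to trap at smaller amplitudes. The static question has recently been settled by Petrunin [3], following a problem of Schröder [4]: a doubly periodic surface has a closed geodesic exactly when it cannot be foliated by geodesics. That criterion does not say how fast untrapped domains shrink.

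For the kinetics, one expects an effective velocity equal to mobility times stiffness times curvature [5]. For diffuse interfaces this has been derived under the assumption that smooth families of flat fronts exist in all directions [6]. There are also results for graphs in layered media [7,8] and for related scalar equations [9]. Feldman and Morfe [10] constructed periodic media in which the mobility vanishes in every direction. A typical corrugated surface is covered by none of these results, because its mobile directions are interrupted by a dense set of pinned ones.

Here we obtain the rate of area loss without assuming that all directions are mobile. In section 2 we define the effective coefficients and state the main result, Eq. (5). Section 3 introduces the convex interfaces on which the proof rests. The two inequalities in Eq. (5) are proved in sections 4 and 5, and section 6 applies them to integrable and weakly corrugated surfaces. Section 7 treats metastable states and the sinusoid. All results are analytical and concern sharp interfaces without thermal noise.

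## 2. Interface equation and effective coefficients

The surface is the plane with a smooth metric that is invariant under a lattice of translations. We scale the coordinates so that a unit cell has the same Euclidean area as surface area. The surface area element is $dS$, and $\langle\cdot\rangle$ is the average over a cell with respect to $dS$.

An interface moves along its normal with velocity equal to its geodesic curvature $K_g$ [2]. Its length therefore obeys

$$\frac{dL}{dt}=-\oint K_g^2\,ds. \tag{1}$$

Simple closed interfaces remain simple, and disjoint interfaces remain disjoint. An interface can cease to exist only by shrinking to a point [11]. Its lifetime $T$ may be infinite.

A *line* is a complete geodesic that is a shortest path between any two of its points. Write $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$, and call $\theta$ rational if $e$ is parallel to a lattice vector. We use three classical facts [4,12–14].

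**(A)** There is a constant $b$ such that every shortest path stays within Euclidean distance $b$ of the straight segment joining its ends. Every line stays within distance $b$ of a straight line, whose direction we assign to it. All directions occur, and a limit of lines is a line with the limiting direction. Distinct lines with the same irrational direction are disjoint.

**(B)** The distance between points that differ by $Re$ is $R\sigma(\theta)+o(R)$, uniformly. The *line tension* $\sigma$ extends to a norm. It is also the least mass of a measure $m$, on the unit tangent vectors $\hat\tau$ over one cell, such that $\int\hat\tau\,dm=e$ and $\int dv(\hat\tau)\,dm=0$ for all smooth periodic $v$. Minimizing measures are carried by lines of direction $\theta$. For irrational $\theta$ there is only one minimizing measure. For rational $\theta$ the lines that carry these measures are periodic.

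**(C)** The function $\sigma$ is differentiable at irrational $\theta$, and also at rational $\theta$ if periodic lines of that direction cover the plane. If the lines of an irrational direction cover the plane, their unit tangent field $\hat\tau_\theta$ is periodic and Lipschitz. Its dual one-form is closed, with cohomology class $c(\theta)=\sigma e+\sigma'e^\perp$.

The *stiffness* is the positive measure $\Sigma=\sigma+\sigma''$, so that $dc=e^\perp d\Sigma$. Let $E$ be a convex set, with support function $h_E(\theta)$ in the normal direction $n=-e^\perp$. Its effective perimeter is

$$P(E)=\oint_{\partial E}\sigma\,d\ell=\int h_E\,d\Sigma, \tag{2}$$

where $d\ell$ is Euclidean arclength.

For a smooth periodic function $\psi>0$, let $N_\psi(\theta)$ be the maximum of $\int\psi^2dm$ over the minimizing measures. We define the *mobility* and the rate constant by

$$\mu(\theta)=\inf_\psi\frac{N_\psi(\theta)}{\langle\psi\rangle^2},\qquad D=\int\mu\,d\Sigma. \tag{3}$$

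In a flat system $\mu=\sigma=1$ and $D=2\pi$.

Let $\mathcal F$ be the set of irrational directions whose lines cover the plane. Each field $\hat\tau_\theta$ with $\theta\in\mathcal F$ is an invariant torus in phase space, meaning the set of unit tangent vectors over one cell. Let $\vartheta(\theta,x)$ be its angle in a fixed periodic orthonormal frame. For a set $\mathcal C$ of directions, let $f(\mathcal C)$ be the fraction of the phase-space volume $dS\,d\vartheta$ filled by the tori with $\theta\in\mathcal C\cap\mathcal F$. Put $f=f(\mathcal F)$.

We call a compact set $\mathcal C$ of directions *regular* if there is a $C^2$ angle function $\vartheta(\theta,x)$, periodic in $x$ and defined for $\theta$ near $\mathcal C$, with the following property. For each $\theta\in\mathcal C$, the integral curves of the field with angle $\vartheta$ are lines of direction $\theta$, and $w\equiv\partial\vartheta/\partial\theta>0$. Since geodesics can be reversed, we also require symmetry under $(\theta,\vartheta)\to(\theta+\pi,\vartheta+\pi)$. A regular set may be a Cantor set. Put

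$$D_{\mathcal C}=\int_{\mathcal C}\frac{d\theta}{\langle 1/w\rangle},\qquad D_{\rm reg}=\sup_{\mathcal C}D_{\mathcal C},\qquad f_{\rm reg}=\sup_{\mathcal C}f(\mathcal C), \tag{4}$$

where the suprema run over regular sets, including the empty set.

**Main result.** *Let $\Omega$ be a compact convex set with the origin in its interior. Consider domains, each bounded by one smooth interface, that contain $(1-o(1))R\Omega$ and are contained in $(1+o(1))R\Omega$ as $R\to\infty$. For every fixed $t_*$, their area satisfies*

$$D_{\rm reg}\,t-o(R^2)\;\le\;S(0)-S(t)\;\le\;D\,t+o(R^2), \tag{5}$$

*uniformly for $0\le t\le\min(T,t_*R^2)$. The constants obey*

$$D\le2\pi f,\qquad 0\le D-D_{\rm reg}\le2\pi(f-f_{\rm reg}). \tag{6}$$

In particular, $T$ is of order $R^2$ if $D_{\rm reg}>0$, and $T/R^2\to\infty$ if $f=0$. If $f=f_{\rm reg}>0$, the area decreases linearly to leading order and $T\sim S(0)/D$, whatever the convex shape.

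We first prove Eq. (6). The choice $\psi=1$ gives $\mu\le\sigma$. If the lines carrying the minimizing measures miss a disc, concentrating $\psi$ in that disc gives $\mu=0$. By (C), a rational direction thus has either $\mu=0$ or no atom of $\Sigma$. Only $\mathcal F$ contributes to $D$.

For $\theta<\theta'<\theta+\pi$ in $\mathcal F$, the two tangent fields are nowhere parallel. Integrating the wedge product of their closed dual forms over a cell gives

$$\big\langle\sin[\vartheta(\theta',\cdot)-\vartheta(\theta,\cdot)]\big\rangle=c(\theta)\wedge c(\theta')\ge0. \tag{7}$$

The fields are therefore ordered like their directions. By (A), they also depend continuously on $\theta\in\mathcal F$.

Cover a compact set $\mathcal C\subset\mathcal F$ by finitely many short, nonoverlapping arcs with ends in $\mathcal C$. Sum Eq. (7) over the arcs, use $\sin x\le x$, and refine the cover so that it shrinks to $\mathcal C$. The sum of the wedge products tends to $\int_{\mathcal C}c\wedge dc=\int_{\mathcal C}\sigma\,d\Sigma$. By ordering and continuity, the sum of the mean angles tends to $2\pi f(\mathcal C)$. Hence

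$$\int_{\mathcal C}\mu\,d\Sigma\le\int_{\mathcal C}\sigma\,d\Sigma\le2\pi f(\mathcal C). \tag{8}$$

Inner approximation extends this to all Borel subsets of $\mathcal F$. The second inequality is a local form of the volume inequality of Burago and Ivanov [15].

Now let $\mathcal C$ be regular. Then $c$ is Lipschitz on $\mathcal C\cap\mathcal F$, so $\Sigma$ has a density $\Sigma'$ there. At almost every $\theta\in\mathcal C$ we can differentiate the closed form dual to $\hat\tau_\theta$ along $\mathcal C$. The derivative is closed and has class $\Sigma'e^\perp$. Equivalently, $w\hat\tau_\theta$ is divergence free and $\langle w\hat\tau_\theta\rangle=\Sigma'e$.

Pairing this field with the form dual to $\hat\tau_\theta$ gives $\langle w\rangle=\sigma\Sigma'$. Thus $w/\Sigma'$ is the density of the minimizing measure, and $N_\psi=\langle w\psi^2\rangle/\Sigma'$. By the Cauchy–Schwarz inequality the infimum in Eq. (3) is approached as $\psi\to1/w$. It follows that

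$$\int_{\mathcal C}\mu\,d\Sigma=D_{\mathcal C}. \tag{9}$$

Equation (6) follows from Eq. (9) and from Eq. (8) applied to $\mathcal F$ and $\mathcal F\setminus\mathcal C$.

If $f=1$, then every geodesic is a line, because the tangent vectors of lines form a closed set. There are then no conjugate points, and the surface is flat by Hopf's theorem [16]. So $D<2\pi$ on every non-flat periodic surface.

## 3. Convex interfaces

A Euclidean circle on a corrugated surface has $K_g$ of both signs. It is easier to work with interfaces that move only inwards, and we obtain them from the minimizing hulls used in [17].

Take $\partial\Omega$ smooth, and let $H$ be a region of least perimeter containing $R\Omega$. Its boundary is a $C^{1,1}$ curve with $K_g\ge0$, and it is geodesic away from $R\Omega$ [17]. The region is a topological disc, since filling holes or dropping extra components would shorten the boundary. Its perimeter is $L(0)=O(R)$.

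The boundary cannot cross a line that misses $R\Omega$. Cutting $H$ along such a line would not increase the perimeter, and it would create a corner, which a minimizer cannot have. By (A) and periodicity, it follows that

$$R\Omega\subset H\subset(R+O(1))\,\Omega. \tag{10}$$

Any domain in the main result therefore lies between two such hulls whose areas differ by an arbitrarily small multiple of $R^2$. These inclusions persist in time, so it suffices to prove Eq. (5) for $H$.

Let $H(t)$ be the evolving region [11], continued as a point after extinction. The curvature obeys

$$\partial_tK_g=\partial_s^2K_g+K_g^3+K_GK_g,$$

where $K_G$ is the Gauss curvature. By the strong maximum principle, either $\partial H$ is a closed geodesic and nothing moves, or $K_g>0$ for $0<t<T$. Assume the latter.

Each swept point is then crossed exactly once, and $dS=K_g\,ds\,dt$. The outward normals form a unit vector field on the swept region, with divergence $K_g$. For any bounded region $F\supset H(t)$ of finite perimeter, the divergence theorem gives

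$$L(t)+\int_{(F\cap H)\setminus H(t)}K_g\,dS\;\le\;|\partial(F\cap H)|\;\le\;|\partial F|. \tag{11}$$

The last step uses $|\partial(F\cap H)|+|\partial(F\cup H)|\le|\partial F|+|\partial H|$ and the minimality of $H$.

For $t>0$, the region $H(t)$ contains every shortest path between two of its points. Otherwise we could replace a boundary arc by an exterior piece of that path. This would enlarge the region without lengthening its boundary, contradicting Eq. (11). We deduce the following property.

**(D)** *The region $H(t)$ contains every point of its Euclidean convex hull that lies farther than $b$ from the boundary of that hull.*

To see this, surround such a point by a convex polygon with vertices in $H(t)$ and sides farther than $b$ from the point. Replace the sides by shortest paths. By (A), the resulting loop still winds around the point. The loop lies in the disc $H(t)$, so the point does too.

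## 4. Lower bound on the loss of area

Let $\mathcal C$ be regular, and let $\mathcal K$ be the compact set of vectors $\hat\tau_\theta(x)$ with $\theta\in\mathcal C$. On $\mathcal K$ define the continuous weight

$$W(\theta,x)=\frac{1}{w(\theta,x)\,\langle1/w(\theta,\cdot)\rangle}.$$

It satisfies $\langle W(\theta,\cdot)\rangle=1$ and $W(\theta+\pi,x)=W(\theta,x)$.

The tangent of a simple closed curve turns once relative to any nonvanishing field in the plane. So for every $\theta\in\mathcal C$ it equals $\hat\tau_\theta$ somewhere. Near such a point, solve for a $C^1$ function $\theta(s)$ by equating the tangent angle to $\vartheta(\theta(s),x(s))$. Wherever $\theta(s)\in\mathcal C$, the field is geodesic and tangent to the curve, so $w\,d\theta/ds=K_g$. A change of variables now gives

$$D_{\mathcal C}\le\oint_{\hat\tau\in\mathcal K}W\,|K_g|\,ds. \tag{12}$$

This takes the place of the flat identity $\oint K_g\,ds=2\pi$. It excludes simple closed geodesics if $D_{\mathcal C}>0$.

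Apply Eq. (12) to $\partial H(t)$ and integrate over time. For $t\le T$,

$$D_{\mathcal C}\,t\le\int_Z W\,dS, \tag{13}$$

where $Z$ is the set of swept points at which the passing interface had its tangent in $\mathcal K$. We must show that $W$ averages to at most one, up to a small error.

Call a swept point *quiet* if $\int|K_g|\,ds\le\delta$ along the passing interface, within arclength $l$ on either side of the point. Since $dS=K_g\,ds\,dt$, the area of the other points is at most

$$\frac1\delta\int dt\oint ds\,K_g(s)\int_{-l}^{l}K_g(s+s')\,ds'\le\frac{2l}{\delta}\int dt\oint K_g^2\,ds\le\frac{2l}{\delta}L(0). \tag{14}$$

Here we used the Cauchy–Schwarz inequality and Eq. (1).

Given $\epsilon'>0$, we can choose $l$ and $\delta$, independently of $R$, so that any two quiet points of $Z$ in the same cell have labels $\theta$ that agree modulo $\pi$ to within $\epsilon'$. If not, take a sequence of counterexamples with $l\to\infty$ and $\delta\to0$, translated to a fixed cell. A subsequence of the two arcs converges in $C^1$ on compact intervals to two lines with nonparallel directions. These lines cross transversally, so the arcs eventually cross as well. This is impossible, because the curves $\partial H(t)$ are simple and mutually disjoint.

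Given $\epsilon>0$, choose $\epsilon'$ using the uniform continuity of $W$. On the quiet points of $Z$ in any one cell we then have $W\le W(\theta_0,x)+\epsilon$ for a single $\theta_0$. These points contribute at most $1+\epsilon$ times the cell area to Eq. (13).

Only $O(R)$ cells meet $\partial H$ or $\partial H(t)$. All other cells that meet $Z$ are swept entirely. Together with Eq. (14), this gives

$$D_{\mathcal C}\,t\le(1+\epsilon)\,[S(0)-S(t)]+C_\epsilon R. \tag{15}$$

Letting $R\to\infty$, then $\epsilon\to0$, and taking the supremum over $\mathcal C$ proves the first inequality in Eq. (5).

## 5. Upper bound on the loss of area

The second inequality requires no regularity of the tori. We compare the energy needed to sweep an area with the energy released, in the spirit of Sandier and Serfaty [18]. In this section positions are divided by $R$ and times by $R^2$, while $s$, $L$, $dS$ and $K_g$ keep their original units. Since $S$ is monotone in time, it suffices to prove the bound at each fixed rescaled time $t_*>0$.

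By the Blaschke and Helly selection theorems, any sequence $R\to\infty$ has a subsequence along which the rescaled convex hulls of $H(t)$ converge for all $t\le t_*$. The limits are nested compact convex sets $E(t)$, with $E(0)=\Omega$. By (D), the rescaled swept area tends to the Euclidean area of the open set $U=\operatorname{int}\Omega\setminus E(t_*)$. We must show that $|U|\le Dt_*$.

Define the arrival time $u(y)=\sup\{t\le t_*:y\in E(t)\}$. Its superlevel sets are convex, so it has bounded variation and is differentiable almost everywhere [19]. Where $\nabla u\ne0$, let $\theta(y)$ be the direction of the level curve.

The dissipation measures $K_g\,dS/R$ have bounded mass by Eq. (1). Passing to a further subsequence, they converge weakly to a measure $\kappa$. Let $\bar\kappa(y)$ be the density of its absolutely continuous part.

**Energy released.** Let $C\supset E(t)$ be compact and convex. Take a polygon slightly larger than $RC$ and replace its sides by shortest paths. By (A) and (B), this gives regions $F$ containing $RC$ and $H(t)$, with $|\partial F|/R\to P(C)$. Polygons inscribed in the convex hull of $H(t)$ show that $\liminf L(t)/R\ge P(E(t))$. Equation (11), applied first with $C=E(t)$ and then with general $C$, therefore yields

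$$\frac{L(t)}{R}\to P(E(t)),\qquad \kappa\big(U\cap\operatorname{int}C\setminus E(t)\big)\le P(C)-P(E(t)). \tag{16}$$

**Energy needed.** Let $\sigma_\epsilon$ be the line tension for the length element $(1-\epsilon\psi^2)\,ds$. By (B), it is the minimum of $\int(1-\epsilon\psi^2)\,dm$ over the same measures as before. As $\epsilon\to0$, its minimizers accumulate on those of $\sigma$. Hence $(\sigma-\sigma_\epsilon)/\epsilon\to N_\psi$, and these quotients are uniformly bounded.

Suppose $E(t)$ has an interior. By (D), the rescaled interface converges to $\partial E(t)$ and encircles it. Divide $\partial E(t)$ into short arcs and apply (B) to each. This shows that any weak limit of $(1-\epsilon\psi^2)\,ds/R$ is at least $\sigma_\epsilon\,d\ell$.

For $\epsilon=0$ the total masses agree by Eq. (16), so $ds/R\to\sigma\,d\ell$. Subtracting and letting $\epsilon\to0$, we find that any weak limit of $\psi^2ds/R$ is at most $N_\psi\,d\ell$. The sets $E(t)$ without interior are nested, so they lie in one straight line and do not affect densities almost everywhere.

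At each swept point and for every $\beta>0$,

$$2\beta\psi\le RK_g+\frac{\beta^2\psi^2}{RK_g}.$$

Multiply by $dS/R^2$. The last term becomes $\beta^2\psi^2(ds/R)\,dt$. We pass to the limit against nonnegative test functions on $U$, using the uniform bound on $L/R$ for the time integral. By the coarea formula, the absolutely continuous part of $\int dt\,N_\psi\,d\ell$ has density $N_\psi|\nabla u|$. Therefore

$$2\beta\langle\psi\rangle\le\bar\kappa+\beta^2N_\psi(\theta(y))\,|\nabla u|\quad\text{almost everywhere in }U.$$

It suffices to use countable dense sets of $\beta$ and $\psi$. Large $\beta$ shows that $\nabla u\ne0$ almost everywhere. Optimizing over $\beta$ and then over $\psi$ gives

$$1\le\mu(\theta(y))\,\bar\kappa\,|\nabla u|. \tag{17}$$

**Separating the directions.** Let $\varphi(\theta)>0$ be continuous, and define

$$C_t=\{y:\ y\cdot n(\theta)\le h_{E(t)}(\theta)+\epsilon\varphi(\theta)\ \text{ for all }\theta\}.$$

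By Eq. (2), $P(C_t)-P(E(t))\le\epsilon\int\varphi\,d\Sigma$. Integrating Eq. (16) over time gives

$$\int_U\bar\kappa(y)\,\frac{\Delta_\epsilon(y)}{\epsilon}\,dy\le t_*\int\varphi\,d\Sigma, \tag{18}$$

where $\Delta_\epsilon(y)$ is the total time for which $y\in\operatorname{int}C_t\setminus E(t)$.

Fix a point $y$ at which $u$ is differentiable with $\nabla u\neq0$. Let $n$ and $e$ be the outward normal and the tangent there, and take $0<\beta<\varphi(\theta(y))$. For $B$ large enough,

$$B\,|e\cdot n(\theta')|-\beta\,n\cdot n(\theta')+\varphi(\theta')>0\quad\text{for all }\theta'.$$

Thus $y\in\operatorname{int}C_t$ whenever $E(t)$ contains both points $y-\epsilon\beta n\pm\epsilon Be$. The arrival times of these points are $u(y)+\epsilon\beta|\nabla u|+o(\epsilon)$. It follows that $\liminf\Delta_\epsilon/\epsilon\ge\varphi(\theta(y))|\nabla u|$. Fatou's lemma turns Eq. (18) into

$$\int_U\varphi(\theta(y))\,\bar\kappa\,|\nabla u|\,dy\le t_*\int\varphi\,d\Sigma. \tag{19}$$

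This is an inequality between two measures on the circle of directions, so it holds for every nonnegative Borel function $\varphi$. Taking $\varphi=\mu$ and using Eq. (17) gives $|U|\le Dt_*$. The proof of Eq. (5) is complete.

## 6. Integrable and weakly corrugated surfaces

Consider first a Liouville metric $[X(x)+Y(y)](dx^2+dy^2)$, with $X$ and $Y$ smooth and periodic. Unrolled tori of revolution are of this type. For $-\min X<q<\min Y$, the unit covectors

$$(p_x,p_y)=\big(\pm\sqrt{X+q},\ \pm\sqrt{Y-q}\big)$$

define closed one-forms, and hence foliations by lines.

In the first quadrant, $\tan\theta$ is the ratio of the mean of $1/p_x$ over $x$ to the mean of $1/p_y$ over $y$. It decreases from $\infty$ to $0$, with nonzero derivative, as $q$ increases. Also $|\partial\vartheta/\partial q|=1/|2p_xp_y|$. Every symmetric compact set that avoids the four axis directions is therefore regular. The axis directions are rational and contribute nothing, so

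$$D=D_{\rm reg}=2\int_{-\min X}^{\min Y}\frac{dq}{\big\langle\sqrt{(X+q)(Y-q)}\big\rangle}. \tag{20}$$

On these surfaces Eq. (5) gives the exact asymptotic rate. For $X=1$ and $Y=0$ the integral is $2\pi$, as it should be.

For nonintegrable surfaces we use the Kolmogorov–Arnold–Moser (KAM) theorem in the following form [20]. Let a real analytic Hamiltonian with actions $I$ and angles $\xi$ equal

$$\omega_0\cdot I+\tfrac12I\cdot QI,$$

with $Q$ constant and positive definite, up to a constant and a remainder of size $\varepsilon$. The remainder is measured on a complex domain of fixed width in $\xi$, and of width $\gamma$ around the actions considered. Suppose $\eta=\sqrt\varepsilon/\gamma$ is small enough. Then each corresponding frequency $\omega$ that satisfies $|k\cdot\omega|\ge\gamma|k|^{-2}$, for all nonzero reciprocal lattice vectors $k$, is carried by an invariant Lagrangian graph

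$$I=Q^{-1}(\omega-\omega_0)+v(\omega,\xi).$$

Here $v=O(\sqrt\varepsilon)$, its Lipschitz constant in $\omega$ is $O(\eta)$, and $v$ extends to a smooth function of $(\omega,\xi)$.

For the geodesic Hamiltonian, such a graph is a closed one-form of constant length. Its trajectories are therefore lines, with the direction of $\omega$. We restrict $\omega$ to the unit circle or to a segment transverse to the rays from the origin. There the Diophantine condition removes a set of length $O(\gamma)$. After discarding a countable set, we may assume that no remaining point is isolated, so the Lipschitz bound also controls the derivative along the curve.

Take a surface $z=a\,z_0(x,y)$, with $z_0$ analytic and periodic. Its Hamiltonian is $\frac12|p|^2+O(a^2)$. The choice $\gamma=a^{1/2}$ gives a regular set of length $2\pi-O(a^{1/2})$ on which $w=1+O(a^{1/2})$. Hence

$$2\pi-O(a^{1/2})\le D_{\rm reg}\le D\le2\pi. \tag{21}$$

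Sufficiently weak corrugation thus changes the prefactor of the $t^{1/2}$ law but not its exponent, however large the domain.

The amplitude need not be small. *Suppose an analytic surface has one analytic periodic geodesic foliation whose flow is analytically conjugate to a linear flow with Diophantine frequency $\omega_0$. Then $D_{\rm reg}>0$.* The proof uses the standard normal form near such a torus; see [21] for related accumulation results.

Let $x=\chi(\xi)$ be the conjugacy, $G$ its Jacobian matrix, and $p_0(x)$ the closed form of the foliation. In the canonical variables defined by $p=p_0+G^{-\mathsf T}I$, the Hamiltonian is

$$\text{const}+\omega_0\cdot I+\tfrac12I\cdot Q(\xi)I,$$

with $Q(\xi)$ positive definite. Since $\omega_0$ is Diophantine, one averaging step replaces $Q(\xi)$ by its mean $Q$, with an error $O(|I|^3)$. This step changes $I$ by $O(|I|^2)$ and $\xi$ by $O(|I|)$.

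On $|I|\le r$ we have $\varepsilon=O(r^3)$. Take $\gamma=r^{5/4}$, so that $\eta=O(r^{1/4})$. Consider the frequencies $\omega_0+qQe_0$, where $e_0$ is a unit vector perpendicular to $\omega_0$ and $|q|\le r/2$. This segment is transverse to the rays because $e_0\cdot Qe_0>0$. For small $r$, a set of $q$ of positive length survives, and on it

$$\partial p/\partial q=G^{-\mathsf T}e_0+o(1).$$

The leading covector is nonzero and annihilates the velocity $G\omega_0$. It therefore rotates the field at a nonzero rate at every point. By the ordering in Eq. (7), $w>0$. These directions and their reverses form a regular set of positive length, which proves the claim.

## 7. Metastable states

Petrunin's theorem [3] has two parts. A doubly periodic plane with no simple closed geodesic has a periodic foliation by lines. A doubly periodic plane with a geodesic foliation has no closed geodesic. Combined with section 3, the first part gives a strong dynamical conclusion.

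*If the surface has no periodic foliation by lines, there is a length $R_*$ such that no point farther than $R_*$ from the initial interfaces ever changes phase.*

By [3], there is a simple closed geodesic. Let $\Omega$ be the unit disc. All lattice translates of the geodesic that lie inside $R\Omega$ are stationary, so they remain in $H(t)$ forever. For a sufficiently large fixed $R$, their convex hull contains the $(b+1)$-neighbourhood of a unit cell. By (D), $H(t)$ contains that cell at all times. This is also true if $H$ is stationary.

An interface that starts outside a lattice translate of $H$ remains outside the corresponding translate of $H(t)$. Equation (10) then gives the claim. Bounded motion of this kind was obtained in [10] for specially constructed media. Here it holds for every surface that supports even one stationary closed interface.

We now show that the sinusoid of [2] is in this regime whenever $a\equiv2\pi A/\lambda\ge1$. As in converse KAM theory [22], it is enough to show that no line passes through a summit.

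After rescaling and moving the origin to a summit, the surface is $z=a\cos x\cos y$. With $\rho=\sin^2x+\sin^2y$ and $\zeta=\sqrt{2a(a-z)}$, one has

$$K_G=\frac{a^2(1-\rho)}{(1+|\nabla z|^2)^2},\qquad |\nabla z|^2\le a^2\rho\le\zeta^2. \tag{22}$$

The last inequality is $\cos^2x+\cos^2y\ge2\cos x\cos y$.

Along any geodesic through the summit, with $s=0$ there,

$$|dz/ds|\le\frac{|\nabla z|}{\sqrt{1+|\nabla z|^2}}\le\frac{\zeta}{\sqrt{1+\zeta^2}}.$$

Hence $\sqrt{1+\zeta^2}\,|d\zeta/ds|\le a$. Define $v(s)\geq0$ by $\int_0^v\sqrt{1+v'^2}\,dv'=a|s|$, and put $V=\sqrt{1+v^2}$. Then $\zeta\le v$. For $a\ge1$, Eq. (22) gives $\rho\le\min(v^2,2)$ and

$$\frac{K_G}{a^2}\ge\begin{cases}(1-v^2)/V^4,&0\le v\le1,\\ 1-v^2,&1\le v\le\sqrt2,\\ -1,&v\ge\sqrt2.\end{cases} \tag{23}$$

Displace the geodesic along its normal by a multiple of $J(s)$. We take $J=2-V$ for $v\le\sqrt2$, continued continuously as a multiple of $e^{-a|s|}$. Since $a\,|ds|=V\,|dv|$, the second variation of length satisfies

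$$\int_{-\infty}^{\infty}\big(J'^2-K_GJ^2\big)\,ds\le2a\,(I_1-I_2+I_3+I_4).$$

With $s_1=\ln(1+\sqrt2)$ and $s_2=\ln(\sqrt2+\sqrt3)$, the four terms are

$$\begin{aligned}
I_1&=\int_0^{\sqrt2}\frac{v^2}{V^3}\,dv=s_2-\sqrt{2/3}<0.330,\\
I_2&=\int_0^1\frac{(1-v^2)(2-V)^2}{V^3}\,dv=\tfrac72\sqrt2+4-2\pi-\tfrac52s_1>0.463,\\
I_3&=\int_1^{\sqrt2}(v^2-1)\,V\,(2-V)^2\,dv=\tfrac{11}{16}\sqrt6+\tfrac{397}{240}\sqrt2-\tfrac{16}{5}-\tfrac{47}{16}(s_2-s_1)<0.046,\\
I_4&=(2-\sqrt3)^2<0.072.
\end{aligned}$$

The term $I_4$ is the contribution of the exponential tail. The sum $I_1-I_2+I_3+I_4$ is less than $-0.015$, and the second variation stays negative if the tail is cut off far enough away. No geodesic through a summit is a line, so there is no foliation by lines. Metastable domains therefore exist, and interface motion is bounded, whenever

$$\frac A\lambda\ge\frac1{2\pi}\simeq0.159. \tag{24}$$

This confirms the expectation of [2] that trapping begins below the four-bump threshold. It also places the surface mainly simulated there, with $A/\lambda=0.2$, inside the arrested regime. Conversely, Eqs. (12) and (21) show that no closed interface is trapped when $A/\lambda$ is small enough.

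## 8. Summary and conclusions

We have extended the flat area law of model A to large convex domains on doubly periodic surfaces. The late-time kinetics is controlled by the invariant tori of the geodesic flow:

1. The rate of area loss lies between $D_{\rm reg}$ and $D$. It is exactly the integral in Eq. (4) when the regular tori account for the volume of all tori.
2. The $t^{1/2}$ law requires the tori to have positive volume, and one analytic KAM torus guarantees it. Any curvature makes the rate smaller than $2\pi$.
3. Without tori, interfaces move only a bounded distance. On the sinusoid this holds for all $A/\lambda\ge1/2\pi$.

For a domain that is not convex, the same results bound the lifetime through its inscribed and circumscribed discs.

Several questions remain open. We do not know whether $D=D_{\rm reg}$ on every surface. We have no numerical lower bound for the trapping threshold of the sinusoid, and Eq. (24) is not claimed to be sharp. The correlation functions of a system with many domains, and the effect of thermal noise, require separate study.
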